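\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Hamilton-Jacobi Limit for Evolution of Dispersal\\ without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the selection-mutation model of Perthame and Souganidis, a population is structured by space and by a trait that determines its dispersal rate. Lam, Lou and Perthame identified the rare mutation limit of the time-dependent problem when the invasion exponent and the initial profile are convex in the trait. We treat the problem without convexity. The limiting constrained Hamilton-Jacobi equation is well posed for every Lipschitz dispersal function and every continuous initial profile. Its dominant dispersal rate decreases to the smallest available one, possibly by jumps. We prove convergence, across the jumps, whenever at most two rates are dominant at the same instant, and we obtain convergence for all time for an open and dense set of data. We also show that convergence for all data is equivalent to the open conjecture of Dockery, Hutson, Mischaikow and Pernarowski that the slowest of finitely many competitors always wins.
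\end{abstract}

\section{Introduction}

In a habitat that varies in space but not in time, selection is expected to favor slow random dispersal. This paper describes how that selection unfolds when mutations are rare and dispersal depends on the trait in an arbitrary way. We first recall the two simpler theories on which the description rests.

\subsection{Continuous traits without space}

In nonlocal Lotka-Volterra equations with small mutations, the population concentrates on the zeros of a rate function, which solves a Hamilton-Jacobi equation under the constraint that its minimum is zero \cite{DJMP,PB,BMP}. Uniqueness for this problem was proved under convexity assumptions in \cite{MR}. It was proved in \cite{CalvezLam} for multipliers of bounded variation on which the Hamiltonian depends monotonically. With several resources the constraint no longer determines the environment, and one has to understand the fast ecological dynamics. This was done in \cite{CJ} for models with a Lyapunov structure.

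\subsection{Discrete traits with spatial structure}

Let $D\subset\R^N$ be a smooth bounded domain, normalized by $|D|=1$. We assume throughout that
\begin{description}
\item[(M)] $m\in C^\beta(\bar D)$ for some $\beta\in(0,1)$, and $m$ is positive and nonconstant.
\end{description}
Following Hastings \cite{Hastings}, Dockery et al.\ \cite{DHMP} considered $k$ phenotypes which differ only in their dispersal rates $0<d_1<\dots<d_k$:
\begin{equation}\label{eq:LV}
\partial_\tau U_i=d_i\Delta U_i+U_i\Big(m(x)-\sum_{j=1}^kU_j\Big)\ \text{ in }D,\qquad \partial_\nu U_i=0\ \text{ on }\partial D .
\end{equation}
For $k=1$ and $d_1=d$, all positive solutions converge to the unique positive steady state, which we denote by $\theta_d$.

\begin{definition}
A set $G\subset(0,\infty)$ is \emph{exclusive} if, for every $k$ and all $d_1<\dots<d_k$ in $G$, every positive solution of \eqref{eq:LV} converges uniformly to $(\theta_{d_1},0,\dots,0)$ as $\tau\to\infty$.
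\end{definition}

The conjecture of \cite{DHMP} states that $(0,\infty)$ is exclusive. To our knowledge it is open even for $k=3$. Two partial results are relevant here.
\begin{description}
\item[(E1)] Every set with at most two elements has an exclusive open neighborhood. This is due to Cantrell and Lam \cite[Corollary 1.5]{CL}, who built on the case $k=2$ settled in \cite{DHMP}.
\item[(E2)] There is $d_*=d_*(D,m)$ such that $(d_*,\infty)$ is exclusive \cite{LL24}.
\end{description}

\subsection{The continuous model for evolution of dispersal}

Let $I$ be a compact interval of traits, and let $\alpha(z)$ be the dispersal rate of the trait $z$. The model of Perthame and Souganidis \cite{PS} reads
\begin{equation}\label{eq:model}
\begin{cases}
\ep\partial_tn_\ep=\alpha(z)\Delta_xn_\ep+n_\ep\big(m(x)-\rho_\ep(x,t)\big)+\ep^2\partial_z^2n_\ep&\text{in }D\times I\times(0,\infty),\\
\rho_\ep(x,t)=\int_In_\ep(x,z,t)\,dz,\qquad n_\ep(\cdot,\cdot,0)=n_{\ep,0},
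\end{cases}
\end{equation}
with Neumann conditions in $x$ and in $z$. As $\ep\to0$, its steady states concentrate where $\alpha$ is smallest \cite{PS,LL17}.

The time-dependent limit was obtained by Lam, Lou and Perthame \cite{LLP}. They assume that the invasion exponent and the initial rate function are smooth and uniformly convex in $z$, so that there is a single dominant trait which moves continuously. They leave the general case open. Their hypothesis forces $\alpha$ to be U-shaped. It therefore excludes every $\alpha$ with two wells, and also the basic choice $\alpha(z)=z$.

\subsection{Assumptions and main results}

For $d,e>0$, the \emph{invasion exponent} $\Lambda(d,e)$ is the principal Neumann eigenvalue of $-d\Delta-(m-\theta_e)$. It is smooth and satisfies (see \cite{DHMP} and \cite[Section 6.1]{LLP})
\begin{equation}\label{eq:Lambda}
\partial_d\Lambda>0,\qquad \Lambda(d,d)=0 .
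\end{equation}
In particular, $\Lambda(d,e)$ has the sign of $d-e$. The principal eigenvalue $\Lambda_0(d)$ of $-d\Delta-m$ is negative and strictly increasing in $d$.

Let $\cV=\{V_0\in C(I):\min_I V_0=0\}$, with the uniform metric. Our standing assumptions are:
\begin{description}
\item[(A1)] $\alpha:I\to(0,\infty)$ is Lipschitz continuous.
\item[(A2)] The initial data are continuous and positive, $-\ep\log n_{\ep,0}(x,z)\to V_0(z)$ uniformly for some $V_0\in\cV$, and $\int_I\max_{x}n_{\ep,0}(x,z)\,dz$ is bounded independently of $\ep$.
\end{description}
The limit problem, for a rate function $V$ and a dominant dispersal rate $A$, is
\begin{equation}\label{eq:HJ}
\begin{cases}
\partial_tV+|\partial_zV|^2=\Lambda(\alpha(z),A(t))&\text{for }z\in I,\ t>0,\\
\partial_zV=0&\text{for }z\in\partial I,\ t>0,\\
\min_IV(\cdot,t)=0,\qquad V(\cdot,0)=V_0 .
\end{cases}
\end{equation}
We use the variational form of the equation, as in \cite{CalvezLam} and \cite[Appendix C]{LLP}. Thus a \emph{solution} is a pair $(V,A)$ such that $A$ is measurable with values in a compact subset of $(0,\infty)$, $\min_IV(\cdot,t)=0$ for all $t$, and
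\begin{equation}\label{eq:action}
V(z,t)=\min_{\gamma(t)=z}S_t[\gamma],\qquad
S_t[\gamma]=V_0(\gamma(0))+\int_0^t\Big[\frac{|\dot\gamma|^2}4+\Lambda\big(\alpha(\gamma(s)),A(s)\big)\Big]ds,
\end{equation}
where $\gamma\in H^1([0,t];I)$. The sets of dominant traits and dominant rates are
$$
Z(t)=\{z\in I:V(z,t)=0\},\qquad K(t)=\alpha(Z(t)).
$$

\begin{proposition}[Constrained Hamilton-Jacobi equation]\label{prop:HJ}
Assume {\bf(A1)} and let $V_0\in\cV$.
\begin{itemize}
\item[\rm(i)] Problem \eqref{eq:HJ} has a solution on $[0,\infty)$. On each interval $[0,T]$ the solution is unique, up to changing $A$ on a null set.
\item[\rm(ii)] One can take $A(t)=\min K(t)$, as we always shall. Then $A$ is nonincreasing and right-continuous, $K(t)\subset[A(t),A(t-)]$ for $t>0$, and $A(t)\to\min_I\alpha$ as $t\to\infty$.
\end{itemize}
\end{proposition}

Our main result is the following.

\begin{theorem}[Dynamics of the dominant rate]\label{thm:main}
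Assume {\bf(A1)}--{\bf(A2)} and let $0<T\le\infty$. Suppose that $K(t)$ has at most two elements for each $t\in[0,T)$ or, more generally, that
\begin{equation}\label{eq:X}
K(t)\text{ has an exclusive neighborhood in }\alpha(I)\text{ for each }t\in[0,T).
\end{equation}
Then, as $\ep\to0$,
\begin{equation}\label{eq:conv1}
-\ep\log n_\ep(x,z,t)\to V(z,t)\quad\text{in }C_{loc}(\bar D\times I\times[0,T)).
\end{equation}
Moreover, for each $f\in C(\R)$ and each compact set $E\subset(0,T)$ of continuity points of $A$,
\begin{equation}\label{eq:conv2}
\int_If(\alpha(z))\,n_\ep(x,z,t)\,dz\to f(A(t))\,\theta_{A(t)}(x)\quad\text{uniformly on }\bar D\times E .
\end{equation}
If $Z(t)=\{\bar z(t)\}$ for a.e.\ $t$, then $n_\ep\to\delta(z-\bar z(t))\,\theta_{A(t)}(x)$ in the sense of distributions.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{LLP}, conditions {\bf(A1)}--{\bf(A2)} hold and $S_t$ is strictly convex. Hence $Z(t)$ is a single point which moves continuously, and we recover their main theorem. In general, \eqref{eq:X} involves only the limit problem. By {\bf(E1)} and Proposition \ref{prop:HJ}(ii), it can fail only at $t=0$ and at the finitely many large jumps of $A$. It holds for every $V_0$, with $T=\infty$, if $\alpha$ is close enough to a given constant or if $\min\alpha>d_*$.
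\end{remark}

For generic data, no condition has to be checked. Let $C^p_+(I)$ denote the set of positive functions in $C^p(I)$, where $p\ge1$ is an integer.

\begin{theorem}[Generic data]\label{thm:generic}
Condition \eqref{eq:X}, and hence the conclusion of Theorem \ref{thm:main}, holds with $T=\infty$ for all $(\alpha,V_0)$ in an open and dense subset of $C^p_+(I)\times\cV$. It also holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] for any fixed $V_0\in\cV$ with at most two zeros, and all $\alpha$ in an open and dense subset of $C^p_+(I)$;
\item[\rm(ii)] for any fixed $\alpha\in C^2_+(I)$ which is nonincreasing to the left of some $z_*\in I$ and nondecreasing to its right, and all $V_0$ in an open and dense subset of $\cV$.
\end{itemize}
\end{theorem}

In (ii) the point $z_*$ may be an endpoint, so the case $\alpha(z)=z$ is included. We do not prove convergence for all data. The last theorem identifies exactly what this would require.

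\begin{theorem}[Arbitrary data]\label{thm:equiv}
For a compact interval $J\subset(0,\infty)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{eq:conv1} and \eqref{eq:conv2} hold with $T=\infty$ whenever {\bf(A1)}--{\bf(A2)} hold and $\alpha(I)\subset J$;
\item[\rm(ii)] $J$ is exclusive.
\end{itemize}
Thus convergence for all data is equivalent to the conjecture of Dockery et al.
\end{theorem}

\subsection{Biological interpretation}

Under \eqref{eq:X}, the population has a single dispersal rate at all but countably many times, although several traits may share it. This rate never increases, and a local minimum of $\alpha$ does not stop its decline. An exponentially small number of mutants crosses the region of faster traits, grows in a deeper well, and then replaces the resident abruptly; see Section \ref{sec:jump}. The outcome of a replacement is left undecided only when at least three well separated rates become dominant at the same instant.

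\subsection{An outline of the approach}

From \cite{LLP} we take the idea of using the principal Floquet bundle as a corrector. There, convexity keeps the population monomorphic, which in turn controls $\rho_\ep$. Without it, $\rho_\ep$ may a priori oscillate in the fast time $\tau=t/\ep$, and in an oscillating environment slower dispersers need not be fitter \cite{HMP}.

We allow such oscillations and describe them, at each time $t$, by a shift-invariant probability measure on the space of environments, as in the averaging theory of \cite{AV}. This gives an effective Hamiltonian $H(d,t)$ for arbitrary data. The corresponding variational formula follows from the Feynman-Kac formula and large deviations, in the manner of \cite{Freidlin,CH}.

The key point is that $H(\cdot,t)$ is real analytic, is not identically zero, and vanishes at every dominant rate. So for a.e.\ $t$ only finitely many rates are dominant, and the fast dynamics is the finite system \eqref{eq:LV}. If these rates form an exclusive set, the invariant measure is carried by equilibria. Then $H(\cdot,t)$ is strictly increasing, and only one rate is dominant.

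\subsection{Organization of the paper}

Section \ref{sec:2} contains the a priori estimates, and Section \ref{sec:3} the analyticity of the averaged Floquet exponent. Section \ref{sec:4} describes the subsequential limits for arbitrary data. Theorem \ref{thm:main} is proved in Section \ref{sec:5}, and Theorems \ref{thm:generic} and \ref{thm:equiv} in Section \ref{sec:6}. Appendix \ref{sec:A}, which is independent of the other sections, proves Proposition \ref{prop:HJ}.

\section{A priori Estimates}\label{sec:2}

The letters $C$ and $c$ denote positive constants independent of $\ep$. Let $e^{\sigma\Delta}$ be the Neumann heat semigroup of $D$. Its kernel lies between two positive constants for $\sigma\ge\sigma_0>0$, and it tends to $1$ uniformly as $\sigma\to\infty$. Also,
\begin{equation}\label{eq:heat}
\|e^{\sigma\Delta}g\|_{C^1}\le C(1+\sigma^{-1/2})\|g\|_\infty,\qquad
\|e^{\sigma\Delta}g-g\|_\infty\le C\sigma^{1/2}\|g\|_{C^1}.
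\end{equation}

Let $B$ be a standard Brownian motion. Let $\pi:\R\to I$ be the extension of the identity of $I$ by successive reflections. The Neumann semigroup generated by $\alpha(z)\Delta_x+\ep^2\partial_z^2$ is
\begin{equation}\label{eq:P}
(P_\tau f)(\cdot,z)=\mathbb E\big[e^{\sigma_\tau\Delta}f(\cdot,\xi_\tau)\big],\qquad
\xi_\tau=\pi(z+\sqrt2\,\ep B_\tau),\quad \sigma_\tau=\int_0^\tau\alpha(\xi_s)\,ds .
\end{equation}
Indeed, on each Neumann eigenmode in $x$ this is the scalar Feynman-Kac formula. For a space $X$ of functions on $D$, put $\|f\|_{[X]}=\int_I\|f(\cdot,z)\|_X\,dz$. The process $\xi$ preserves Lebesgue measure on $I$, so
\begin{equation}\label{eq:mixed}
\|P_\tau f\|_{[Y]}\le\sup_{\sigma\in\tau\alpha(I)}\|e^{\sigma\Delta}\|_{X\to Y}\,\|f\|_{[X]} .
\end{equation}
The following bounds were proved in \cite{LLP} for convex data, by another method.

\begin{proposition}\label{prop:apriori}
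Assume {\bf(A1)}--{\bf(A2)} and set $r_\ep(x,\tau)=\rho_\ep(x,\ep\max\{\tau,1\})$ for $\tau\in\R$.
\begin{itemize}
\item[\rm(a)] We have $0\le\rho_\ep\le C$ and $\|r_\ep\|_{C^{\beta,\beta/2}(\bar D\times\R)}\le C$.
\item[\rm(b)] For each $t_0>0$ and all small $\ep$, we have $\int_D\rho_\ep(x,t)\,dx\ge c$ for $t\ge t_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $w(\tau)=n_\ep(\cdot,\cdot,\ep\tau)$, $\rho(\tau)=\rho_\ep(\cdot,\ep\tau)$ and $M(\tau)=\int_D\rho(\tau)$. Then
$$
M'=\int_D\rho\,(m-\rho)\le M(\max m-M),
$$
so $M\le C$. By comparison, $w(\tau+s)\le e^{s\max m}P_sw(\tau)$. Hence \eqref{eq:mixed} and {\bf(A2)} give $\|w(\tau)\|_{[L^\infty]}\le C$ for $\tau\le1$, and
\begin{equation}\label{eq:smooth}
\|\rho(\tau)\|_\infty\le\|w(\tau)\|_{[L^\infty]}\le CM(\tau-1)\le C\quad\text{for }\tau\ge1 .
\end{equation}
Duhamel's formula on $[\tau-1,\tau]$, with \eqref{eq:heat} and \eqref{eq:mixed}, now gives $\|\rho(\tau)\|_{C^1}\le\|w(\tau)\|_{[C^1]}\le C$ for $\tau\ge1$. For $\tau\ge1$ and $0<s\le1$, Duhamel's formula and the invariance of Lebesgue measure also give
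$$
\rho(\tau+s)-\rho(\tau)=\int_I\mathbb E\big[(e^{\sigma_s\Delta}-1)\,w(\tau)(\cdot,\xi_s)\big]dz+O(s)=O(s^{1/2}).
$$
This proves (a).

Since $|M'|\le CM$, we have $M(\tau-1)\le CM(\tau)$. By \eqref{eq:smooth}, it follows that $M'\ge M(\min m-CM)$ for $\tau\ge1$. Also $M(1)\ge cM(0)\ge e^{-o(1)/\ep}$, because $\min V_0=0$. Thus $M\ge c$ from a time $\tau=o(1/\ep)$ onward, which is (b).
\end{proof}

\section{The Effective Hamiltonian via the Principal Floquet Bundle}\label{sec:3}

Let $\cR$ be a closed ball of $C^{\beta,\beta/2}(\bar D\times\R)$, centered at $0$, which contains all the $r_\ep$ and all the $\theta_d$ with $d\in\alpha(I)$. With the topology of locally uniform convergence, $\cR$ is compact and metrizable. The shifts $r^\tau:=r(\cdot,\tau+\cdot)$ define a continuous flow on it.

For $d>0$ and $r\in\cR$, the Neumann problem for $\partial_\tau v=d\Delta v+(m-r)v$ has a positive solution on $\bar D\times\R$, which is unique up to a constant factor; see \cite{Mier,Huska} and \cite[Appendix B]{LLP}. Normalizing it gives the unique pair $(\Phi,h)$ such that
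\begin{equation}\label{eq:bundle}
\partial_\tau\Phi=d\Delta\Phi+\big(m-r+h(\tau)\big)\Phi,\qquad \partial_\nu\Phi=0,\qquad\Phi>0,\qquad\int_D\Phi\,dx=1 .
\end{equation}
Necessarily $h=-\int_D(m-r)\Phi\,dx$. The Harnack and Schauder estimates give
\begin{equation}\label{eq:bundlebounds}
c\le\Phi\le C,\qquad\|\Phi\|_{C^{2+\beta,1+\beta/2}(\bar D\times\R)}\le C,
\end{equation}
uniformly for $r\in\cR$ and $d$ in compact subsets of $(0,\infty)$.

We write $\phi(d,r)=\Phi(\cdot,0)$ and $h(d,r)=h(0)$. By \eqref{eq:bundlebounds} and uniqueness, these depend continuously on $(d,r)$, with values in $C^2(\bar D)$ and $\R$. Moreover, $\Phi(\cdot,\tau)=\phi(d,r^\tau)$ and $h(\tau)=h(d,r^\tau)$. In stationary environments we have $h(d,\theta_e)=\Lambda(d,e)$ and $h(d,0)=\Lambda_0(d)$.

\begin{proposition}\label{prop:analytic}
Let $\mu$ be a shift-invariant probability measure on $\cR$, and set
$$
H_\mu(d)=\int_{\cR}h(d,r)\,\mu(dr).
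$$
Then $H_\mu$ is real analytic on $(0,\infty)$. If $H_\mu\equiv0$, then $m-r$ is independent of $x$ for every $r\in\supp\mu$.
\end{proposition}

The first assertion is an analogue of Ruelle's theorem on products of positive operators \cite{Ruelle}. Smooth dependence of the bundle on $d$ was proved in \cite{CL}, and its behavior for large $d$ is studied in \cite{LL24,LLW}. We give a direct proof of what we need.

\begin{proof}
{\bf Step 1.} Let $L(d,r)$ be the solution operator of $\partial_\tau v=d\Delta v+(m-r)v$ from time $-1$ to time $0$, acting on complex $L^2(D)$. By iterating Duhamel's formula, we see that it extends to $\operatorname{Re}d>0$. The extension is uniformly bounded, holomorphic in $d$ and norm continuous in $r$. On the Banach space $X=C(\cR;L^2(D))$, define
$$
(\cL_df)(r)=L(d,r)f(r^{-1}),\qquad \mathcal F(d,f)=\frac{\cL_df}{\int_D\cL_df\,dx},
$$
where $r^{-1}$ is the shift of $r$ by $-1$. For real $d$, the function $\phi_d=\phi(d,\cdot)$ satisfies
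$$
(\cL_d\phi_d)(r)=\exp\Big(-\int_{-1}^0h(d,r^\tau)\,d\tau\Big)\phi_d(r).
$$
So $\phi_d$ is a fixed point of $\mathcal F(d,\cdot)$ and, since $\mu$ is invariant,
\begin{equation}\label{eq:Hlog}
H_\mu(d)=-\int_{\cR}\log\Big(\int_D\cL_d\phi_d\,dx\Big)d\mu .
\end{equation}

\noindent{\bf Step 2.} Fix $d_0>0$, and write $\cL=\cL_{d_0}$ and $\phi_0=\phi_{d_0}$. The map $\mathcal F$ is holomorphic near $(d_0,\phi_0)$. Let $Q=\partial_f\mathcal F(d_0,\phi_0)$. The $j$-th iterate of $\mathcal F(d_0,\cdot)$ is $f\mapsto\cL^jf/\int_D\cL^jf$. Hence, by the chain rule,
$$
Q^jf=\phi_0\Big(q_j-\int_D\phi_0\,q_j\,dx\Big),\qquad q_j=\frac{\cL^jf}{\cL^j\phi_0}.
$$
For real $d$ near $d_0$, the kernel of $L(d,r)$ lies between two positive constants. Therefore $|q_1|\le C\|f\|_X$, and each value of $q_{j+1}(r)$ is an average of $q_j(r^{-1})$ against a probability density bounded below by some $c\in(0,1)$. The oscillation of $q_j$ in $x$ thus contracts by the factor $1-c$ at each step. It follows that $\|Q^j\|\le C(1-c)^j$, so $1-Q$ is invertible.

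The analytic implicit function theorem gives a holomorphic family $f_d$ of fixed points, for $d$ near $d_0$, with $f_{d_0}=\phi_0$. Let $d$ be real. Then $f_d$ is real by local uniqueness, and $\cL_df_d\ge c-C\|f_d-\phi_0\|_X>0$ by the kernel bounds, so $f_d>0$. Up to positive factors, the functions $f_d(r^j)$, $j\in\mathbb Z$, are then the values at integer times of a positive entire solution. Hence $f_d=\phi_d$, and \eqref{eq:Hlog} shows that $H_\mu$ is analytic.

\medskip\noindent{\bf Step 3.} Since $|m-r+h|\le C$ independently of $d$, the function $\phi(d,r)$ lies between the two functions $e^{\pm Cs}e^{ds\Delta}\phi(d,r^{-s})$ for every $s>0$. Taking $s=d^{-1/2}$, we see that $\phi(d,r)\to1$ uniformly as $d\to\infty$. Thus $H_\mu(\infty)=-\int_{\cR}\int_D(m-r(\cdot,0))\,dx\,d\mu$.

Divide \eqref{eq:bundle} by $\Phi$, and integrate over $D\times(0,1)$ and against $\mu$. The time derivative disappears by invariance, and we obtain
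$$
H_\mu(d)=H_\mu(\infty)-d\int_{\cR}\int_D|\nabla\log\phi(d,r)|^2\,dx\,\mu(dr).
$$
If $H_\mu\equiv0$, then $\phi(d,r)\equiv1$ on the invariant set $\supp\mu$. For such $r$, \eqref{eq:bundle} reduces to $m-r=-h(\tau)$.
\end{proof}

\section{The WKB Limit for Arbitrary Data}\label{sec:4}

In this section we assume only {\bf(A1)}--{\bf(A2)}. Every sequence $\ep\to0$ has a subsequence along which the measures $dt\,\delta_{r_\ep^{t/\ep}}(dr)$ on $[0,\infty)\times\cR$ converge vaguely to a measure $dt\,\mu_t(dr)$, where each $\mu_t$ is a probability measure. We fix such a subsequence.

For $g\in C(\cR)$, $\zeta\in C_c(0,\infty)$, $s\in\R$ and small $\ep$,
$$
\int\zeta(t)\big[g(r_\ep^{t/\ep+s})-g(r_\ep^{t/\ep})\big]dt=\int\big[\zeta(t-\ep s)-\zeta(t)\big]g(r_\ep^{t/\ep})\,dt\to0 .
$$
Letting $g$ and $s$ run through countable dense sets, we find that $\mu_t$ is shift-invariant for a.e.\ $t$.

For $t>0$, let $\Omega(t)$ be the set of all limit points in $\cR$ of $r_\ep^{t_\ep/\ep}$, where $t_\ep\to t$. Every point in the support of the limit measure is a limit of points $(t_\ep,r_\ep^{t_\ep/\ep})$. Therefore
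\begin{equation}\label{eq:supp}
\supp\mu_t\subset\Omega(t)\quad\text{for a.e. }t .
\end{equation}

Set $H_\ep(d,t)=h(d,r_\ep^{t/\ep})$ and $H(d,t)=\int h(d,r)\,\mu_t(dr)$. For each $d$, we have $H_\ep(d,\cdot)\to H(d,\cdot)$ weakly-$*$ in $L^\infty$. On $\alpha(I)\times[0,\infty)$, the function $H$ is bounded, and it is continuous in $d$ uniformly in $t$. Define
\begin{equation}\label{eq:W}
W(z,t)=\min_{\gamma(t)=z}\Big\{V_0(\gamma(0))+\int_0^t\Big[\frac{|\dot\gamma|^2}4+H\big(\alpha(\gamma(s)),s\big)\Big]ds\Big\},
\end{equation}
and let $Z_W(t)=\{z:W(z,t)=0\}$ and $K_W(t)=\alpha(Z_W(t))$.

\begin{proposition}\label{prop:WKB}
Along the subsequence, $-\ep\log n_\ep\to W$ in $C_{loc}(\bar D\times I\times[0,\infty))$.
\end{proposition}

\begin{proof}
For a continuous path $\gamma$ in $I$, let $v^\gamma_\ep(x,s)$ solve the linear problem
$$
\ep\partial_sv=\alpha(\gamma(s))\Delta v+(m-\rho_\ep)v,\qquad\partial_\nu v=0,\qquad v(\cdot,0)=n_{\ep,0}(\cdot,\gamma(0)).
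$$
Formula \eqref{eq:P}, Duhamel's series and the Markov property give the Feynman-Kac representation
\begin{equation}\label{eq:FK}
n_\ep(x,z,t)=\mathbb E\big[v_\ep^\gamma(x,t)\big],\qquad\gamma(s)=\pi\big(z+\sqrt{2\ep}\,B_{(t-s)_+}\big).
\end{equation}
Let $(x_\ep,z_\ep,t_\ep)\to(x,z,t)$. It suffices to prove that $-\ep\log n_\ep(x_\ep,z_\ep,t_\ep)\to W(z,t)$.

\medskip\noindent{\bf Step 1.} We claim that if $\gamma_\ep\to\gamma$ uniformly on $[0,t+1]$, then
\begin{equation}\label{eq:path}
-\ep\log v_\ep^{\gamma_\ep}(x_\ep,t_\ep)\to V_0(\gamma(0))+\int_0^tH\big(\alpha(\gamma(s)),s\big)\,ds .
\end{equation}
We may replace $\rho_\ep(\cdot,s)$ by $r_\ep(\cdot,s/\ep)$, because the two are bounded and differ only for $s<\ep$. This changes $v$ by a factor between two positive constants.

Given $\eta>0$, choose a step function $d(s)$, independent of $\ep$ and with values in $\alpha(I)$, such that $|d(s)-\alpha(\gamma_\ep(s))|\le\eta$ for small $\ep$. By \eqref{eq:bundlebounds}, we have $|\Delta\Phi|\le C\Phi$. Hence, on an interval $[s_0,s_1)$ where $d(s)=d$, the functions
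$$
\phi(d,r_\ep^{s/\ep})\exp\Big(-\frac1\ep\int_{s_0}^s\big[H_\ep(d,s')\mp C\eta\big]ds'\Big)
$$
are a supersolution and a subsolution. We compare on each of the finitely many intervals, using $c\le\phi\le C$, and find
$$
-\ep\log v_\ep^{\gamma_\ep}(x_\ep,t_\ep)=V_0(\gamma(0))+\int_0^{t_\ep}H_\ep(d(s),s)\,ds+O(\eta)+o(1).
$$
Letting $\ep\to0$ and then $\eta\to0$ gives \eqref{eq:path}.

\medskip\noindent{\bf Step 2.} By \eqref{eq:FK}, we can write
$$
n_\ep(x_\ep,z_\ep,t_\ep)=\mathbb E\exp\big(-F_\ep(\sqrt{2\ep}\,B)/\ep\big),
$$
where the functionals $F_\ep$ are uniformly bounded on $C([0,t+1])$. By Step 1, $F_\ep(\omega_\ep)\to F(\omega)$ whenever $\omega_\ep\to\omega$. Here $F(\omega)$ is the right side of \eqref{eq:path} for $\gamma(s)=\pi(z+\omega((t-s)_+))$. It is bounded and continuous.

By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, $\sqrt{2\ep}\,B$ satisfies the large deviation principle with speed $1/\ep$ and good rate function $\frac14\int|\dot\omega|^2$. Given $\eta,\ell>0$, the compact set where the rate is at most $\ell$ has an open neighborhood on which $|F_\ep-F|\le\eta$ for small $\ep$. The complement of this neighborhood has probability at most $e^{-(\ell-o(1))/\ep}$, which is negligible for large $\ell$. We may therefore replace $F_\ep$ by $F$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} then gives
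$$
-\ep\log n_\ep(x_\ep,z_\ep,t_\ep)\to\inf_{\omega(0)=0}\Big\{F(\omega)+\frac14\int|\dot\omega|^2\Big\}.
$$
The infimum equals $W(z,t)$, since $\pi$ is $1$-Lipschitz and is the identity on $I$.
\end{proof}

Since the total mass is bounded, Proposition \ref{prop:WKB} implies that $W\ge0$.

\begin{lemma}\label{lem:fast}
Let $t>0$ and $r\in\Omega(t)$.
\begin{itemize}
\item[\rm(a)] The function $m-r$ is not a function of $\tau$ alone.
\item[\rm(b)] If $K_W(t)=\{d_1,\dots,d_k\}$, then $r=\sum_iU_i$, where $(U_i)$ is a bounded nonnegative solution of \eqref{eq:LV} on $\bar D\times\R$. If $K_W(t)$ is empty, then $r=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_\ep^{t_\ep/\ep}\to r$ with $t_\ep\to t$, and put $w_\ep(\tau)=n_\ep(\cdot,\cdot,t_\ep+\ep\tau)$.

(a) Suppose that $m-r=g(\tau)$. For fixed $\ell>0$, comparison gives
$$
w_\ep(0)=\exp\Big(\int_{-\ell}^0g\,d\tau+o(1)\Big)P_\ell w_\ep(-\ell).
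$$
For large $\ell$, the heat kernels that occur in $P_\ell$ lie between $1-\eta_\ell$ and $1+\eta_\ell$, where $\eta_\ell\to0$. Hence $(1-\eta_\ell)\max r(\cdot,0)\le(1+\eta_\ell)\min r(\cdot,0)$. Letting $\ell\to\infty$, we find that $r(\cdot,0)$ is constant. Then $m$ is constant, contrary to {\bf(M)}.

(b) By Proposition \ref{prop:WKB}, $w_\ep\to0$ uniformly for bounded $\tau$ and for $z$ outside any neighborhood of $Z_W(t)$. This settles the empty case. Otherwise, choose smooth cutoffs $0\le\chi_i\le1$, with $\chi_i'=0$ on $\partial I$, which equal $1$ near $Z_W(t)\cap\{\alpha=d_i\}$ and vanish near the rest of $Z_W(t)$. The bounded functions $U_i^\ep=\int_I\chi_iw_\ep\,dz$ satisfy
\begin{equation}\label{eq:cutoff}
\partial_\tau U_i^\ep=\Delta\int_I\alpha\chi_iw_\ep\,dz+\big(m-\rho_\ep(\cdot,t_\ep+\ep\tau)\big)U_i^\ep+\ep^2\int_I\chi_i''w_\ep\,dz .
\end{equation}
Moreover, $\int_I\alpha\chi_iw_\ep\,dz-d_iU_i^\ep\to0$ and $\sum_iU^\ep_i\to r$ locally uniformly. Let $U_i$ be weak-$*$ limits of $U_i^\ep$. Testing \eqref{eq:cutoff} against Neumann eigenfunctions shows that $U_i$ is a bounded mild solution of $\partial_\tau U_i=d_i\Delta U_i+(m-r)U_i$. It is therefore a classical solution, and $\sum_iU_i=r$.
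\end{proof}

\begin{proposition}\label{prop:finite}
We have $\min_IW(\cdot,t)=0$ for all $t\ge0$. For a.e.\ $t$, the set $K_W(t)$ is finite and $H(\cdot,t)$ vanishes on it.
\end{proposition}

\begin{proof}
If the first assertion fails, there are $t_1<t_2$ and $z\in I$ such that $W(z,t_1)=0$ and $W>0$ on $I\times(t_1,t_2]$. By \eqref{eq:supp} and Lemma \ref{lem:fast}(b), $H(\cdot,t)=\Lambda_0<0$ for a.e.\ $t\in(t_1,t_2)$. The path which rests at $z$ after time $t_1$ then gives $W(z,t_2)<0$, a contradiction.

By Lemma \ref{lem:null}(b), $H(\cdot,t)$ vanishes on the compact set $K_W(t)$ for a.e.\ $t$. By Proposition \ref{prop:analytic}, \eqref{eq:supp} and Lemma \ref{lem:fast}(a), for a.e.\ $t$ it is analytic on $(0,\infty)$ and not identically zero. Hence $K_W(t)$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

We work along a subsequence as in Section \ref{sec:4}. The limits will not depend on it.

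\medskip\noindent{\bf Step 1.} We show that, for a.e.\ $t$ such that $K_W(t)$ is exclusive, this set is a single point $e$ and $H(\cdot,t)=\Lambda(\cdot,e)$.

We may assume that $\mu_t$ is invariant, and that \eqref{eq:supp} and the conclusions of Proposition \ref{prop:finite} hold at $t$. Write $K_W(t)=\{d_1,\dots,d_k\}$ and $\mathcal E=\{0,\theta_{d_1},\dots,\theta_{d_k}\}\subset\cR$. Let $r\in\supp\mu_t$. Each component $U_i$ in Lemma \ref{lem:fast}(b) is either zero or positive for $\tau>0$. Since $K_W(t)$ is exclusive, $\operatorname{dist}(r^\tau,\mathcal E)\to0$ as $\tau\to\infty$. By invariance and dominated convergence,
$$
\int\operatorname{dist}(r,\mathcal E)\,\mu_t(dr)=\lim_{\tau\to\infty}\int\operatorname{dist}(r^\tau,\mathcal E)\,\mu_t(dr)=0 .
$$
So $H(\cdot,t)$ is a convex combination of $\Lambda_0,\Lambda(\cdot,d_1),\dots,\Lambda(\cdot,d_k)$, and is strictly increasing. As it vanishes on $K_W(t)$, we must have $k=1$. Finally, $H(d_1,t)=0=\Lambda(d_1,d_1)$ and $\Lambda_0<0$, so the weight of $\Lambda_0$ is zero.

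\medskip\noindent{\bf Step 2.} We prove \eqref{eq:conv1}. Let
$$
T^*=\sup\{t\in[0,T):W=V\text{ on }I\times[0,t]\},
$$
and suppose that $T^*<T$. Then $K_W(T^*)=K(T^*)$ has an exclusive neighborhood in $\alpha(I)$. Since $W$ is continuous, this neighborhood contains $K_W(t)$ for all $t$ in some interval $[T^*,T^*+\ell]$ with $\ell>0$. By Step 1, $H(\cdot,t)=\Lambda(\cdot,\min K_W(t))$ a.e.\ in that interval.

By Proposition \ref{prop:finite} and dynamic programming, $(W,\min K_W)$ solves \eqref{eq:HJ} on $[T^*,T^*+\ell]$ with initial value $V(\cdot,T^*)$. So does $(V,A)$. Proposition \ref{prop:HJ}(i) gives $W=V$ there, contrary to the definition of $T^*$. Hence $T^*=T$, and \eqref{eq:conv1} follows from Proposition \ref{prop:WKB}.

\medskip\noindent{\bf Step 3.} We prove \eqref{eq:conv2}. Let $t_\ep\to t$ in $E$. By Proposition \ref{prop:HJ}(ii), $K(t)=\{A(t)\}$. By Lemma \ref{lem:fast}(b), each $r\in\Omega(t)$ is a bounded entire solution of \eqref{eq:LV} with $k=1$ and $d_1=A(t)$. Proposition \ref{prop:apriori}(b) and the lower bound on the heat kernel give $c\le r\le C$.

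Compare $r$ with the solutions that start from the constants $c$ and $C$ at time $-\ell$, and let $\ell\to\infty$. This gives $r=\theta_{A(t)}$. Thus $\rho_\ep(\cdot,t_\ep)\to\theta_{A(t)}$ uniformly. Also, $n_\ep(\cdot,\cdot,t_\ep)\to0$ uniformly away from $Z(t)$, on which $\alpha=A(t)$. Since $A(t_\ep)\to A(t)$, this proves \eqref{eq:conv2}.

The last assertion follows in the same way, by dominated convergence in $t$, because $A$ has at most countably many jumps. \qed

\section{Generic Data, Arbitrary Data and an Example}\label{sec:6}

For a solution of \eqref{eq:HJ}, we have $S_t\ge0$. We call $\gamma$ a \emph{null path of duration $t$} if $S_t[\gamma]=0$. The endpoints of these paths form the set $Z(t)$. By Lemma \ref{lem:null}(c), the minimum of $\alpha$ along a null path is attained at its endpoint.

\subsection{Generic data}

The following lemma is needed only for Theorem \ref{thm:generic}(ii).

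\begin{lemma}\label{lem:well}
Let $\alpha$ be as in Theorem \ref{thm:generic}{\rm(ii)}, and let $V_0\in\cV\cap C^2(I)$ satisfy $V_0'=0$ on $\partial I$. Then two null paths with the same starting point have the same endpoint, whatever their durations.
\end{lemma}

\begin{proof}
By symmetry, suppose that the starting point is $y\ge z_*$. For a null path $\gamma$ of duration $t$, put $\tilde\gamma(s)=\max\{z_*,\min_{[0,s]}\gamma\}$. Then $\alpha(\tilde\gamma)\le\alpha(\gamma)$, and $\dot{\tilde\gamma}\in\{0,\dot\gamma\}$ a.e. Since $\gamma$ minimizes $S_t$, it follows that $\gamma=\tilde\gamma$. So $\gamma$ is nonincreasing, and it stops if it reaches $z_*$. In particular, we may assume that $y>z_*$.

Extend $V_0$ as a constant, and $\alpha$ as a nondecreasing $C^1$ function, to the right of $I$. Truncation at $\max I$ does not increase the action, so $\gamma$ remains a minimizer without that constraint. Hence, as long as $\gamma>z_*$,
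$$
\ddot\gamma=2\,\partial_d\Lambda(\alpha(\gamma),A(s))\,\alpha'(\gamma)\ge0,\qquad\gamma(0)=y,\qquad\dot\gamma(0)=2V_0'(y).
$$
Also $\dot\gamma(t)=0$ if $\gamma(t)>z_*$, since the endpoint is free. For $t=0$ this is to be read as $V_0'(y)=0$.

The solution of this initial value problem is unique. So the longer of our two paths agrees with the shorter one until the latter ends. At that time it has reached $z_*$ or has zero velocity. It is nonincreasing, and convex while above $z_*$, so in both cases it is constant afterwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
It suffices to fix a compact interval $J\subset(0,\infty)$ and consider those $\alpha$ with values in its interior. By {\bf(E1)} and the compactness of $J\times J$, there is $\delta>0$ such that every subset of $J$ covered by two open intervals of length $\delta$ is exclusive. Call a time $t$ \emph{good} if $K(t)$ has such a cover, and \emph{bad} otherwise. Call $(\alpha,V_0)$ \emph{regular} if every $t\ge0$ is good. Regular data satisfy \eqref{eq:X} with $T=\infty$.

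\medskip\noindent{\bf Step 1.} We show that the regular data form an open set. Let $(\alpha_j,V_{0,j})$ converge uniformly to regular data $(\alpha,V_0)$. The functions $A_j$ are monotone, and by \eqref{eq:action} each of their subsequential limits gives a solution for $(\alpha,V_0)$. By Helly's theorem and uniqueness, $A_j\to A$ at the continuity points of $A$ in $(0,\infty)$, and $V_j\to V$ locally uniformly.

Suppose that $t_j$ is bad for the $j$-th data. If $t_j\to t<\infty$ along a subsequence, then $K_j(t_j)$ eventually lies in any neighborhood of $K(t)$, a contradiction. If $t_j\to\infty$, choose a continuity point $s>0$ of $A$ with $A(s)<\min\alpha+\delta/2$. For large $j$ we have $K_j(t_j)\subset[\min\alpha_j,A_j(s)]$. This interval is shorter than $\delta$, again a contradiction.

\medskip\noindent{\bf Step 2.} We turn to density. It suffices to treat cases (i) and (ii), since the profiles with a single zero are dense in $\cV$. In case (ii) we may assume, after a first approximation, that $V_0$ has a single zero and satisfies the hypotheses of Lemma \ref{lem:well}. In both cases $t=0$ is good, and the set of good times is open.

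If the data are not regular, let $t_0>0$ be the first bad time, and put $A_-=A(t_0-)$ and $A_+=A(t_0)$. Then $A_--A_+\ge\delta$, by Proposition \ref{prop:HJ}(ii). We shall find arbitrarily small perturbations, in the same class, for which either there is no bad time or the new value of $A_-$ is smaller by at least $\delta/2$. Since $A_-\in J$, finitely many such perturbations produce regular data.

Choose a null path $\gamma_1$ of duration $t_0$ whose endpoint $z_1$ satisfies $\alpha(z_1)=A_+$. Let $\eta>0$ be small, and choose a smooth function $\chi\ge0$ as follows.
\begin{itemize}
\item In case (i), let $\chi(z_1)>0$ and $\supp\chi\subset\{\alpha\le A_++\delta/4\}$. Replace $\alpha$ by $\alpha-\eta\chi$. Call a path \emph{marked} if it meets $\supp\chi$.
\item In case (ii), let $\chi$ be positive at $\gamma_1(0)$ and supported close to that point, with $\chi'=0$ on $\partial I$. Replace $V_0$ by $V_0-\eta\chi$. Call a path \emph{marked} if it starts in $\supp\chi$.
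\end{itemize}

For the original data, every marked null path of duration $t\le t_0$ ends in $\{\alpha\le A_++\delta/4\}$. In case (i) this follows from Lemma \ref{lem:null}(c). In case (ii) it follows from Lemma \ref{lem:well} once $\supp\chi$ is small enough. Indeed, null paths of duration at most $t_0$, extended as constants, are bounded in $H^1$, and their uniform limits are null paths. Since $K(t)\subset[A_-,\infty)$ for $t<t_0$, every marked null path $\gamma$ of duration $t\le t_0$ satisfies
\begin{equation}\label{eq:marked}
t=t_0\quad\text{and}\quad A_+\le\alpha(\gamma(t))\le A_++\delta/4 .
\end{equation}
In particular, $V_0>0$ on $\supp\chi$. So in case (ii) the perturbed profile lies in $\cV$ and has the same zero.

\medskip\noindent{\bf Step 3.} Let $S^\eta_t$ be the action formed with the perturbed data but with the \emph{original} function $A$. For $t\le t_0$ we have $S_t-C\eta\le S_t^\eta\le S_t$, and $S_t^\eta=S_t$ on unmarked paths. Moreover, $S_{t_0}^\eta[\gamma_1]<0$. Since $\min S_t^\eta$ is continuous in $t$,
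$$
t_\eta:=\inf\{t\geq 0:\min S^\eta_t<0\}<t_0 ,
$$
and $\min S^\eta_t=0$ on $[0,t_\eta]$. By uniqueness, $S^\eta_t$ is the true action of the perturbed problem on that interval. Let $K^\eta(t)$ be the corresponding set of dominant rates.

As $\eta\to0$, marked paths with $t\le t_0$ and $S_t^\eta\le0$ accumulate only at marked null paths of the original problem. By \eqref{eq:marked}, there are $\ell_\eta\to0$ such that, for small $\eta$, each of these paths has duration at least $t_0-\ell_\eta$. Its perturbed terminal rate lies in the interval $G=(A_+-\delta/2,A_++\delta/2)$. Unmarked paths with $S^\eta_t=0$ are null paths of the original problem. Hence, for $t\le t_\eta$,
$$
K^\eta(t)\subset K(t)\ \text{ if }t<t_0-\ell_\eta,\qquad K^\eta(t)\subset K(t)\cup G\ \text{ if }t\ge t_0-\ell_\eta .
$$
In the second case, $K(t)\subset[A_-,A_-+o(1)]$ by Proposition \ref{prop:HJ}(ii). So all $t\le t_\eta$ are good for the perturbed data.

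Paths with $S^\eta_t<0$ are marked, and they exist for a sequence $t\downarrow t_\eta$. Passing to the limit gives a marked path with $S^\eta_{t_\eta}=0$. Thus
$$
\min K^\eta(t_\eta)<A_++\delta/2\le A_--\delta/2 .
$$
Any bad time of the perturbed problem is larger than $t_\eta$, so its value of $A_-$ is smaller by at least $\delta/2$, as required.
\end{proof}

\subsection{Arbitrary data and the conjecture of Dockery et al.}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Theorem \ref{thm:main} shows that (ii) implies (i). Assume (i). Let $d_1<\dots<d_k$ lie in $J$, and let $(U_i)$ be a positive solution of \eqref{eq:LV}. After a time shift, its initial data are continuous and positive on $\bar D$.

Choose disjoint intervals $I_i=[z_i-2\ell,z_i+2\ell]$ in the interior of $I$, and a smooth function $\alpha:I\to[d_1,d_k]$ which equals $d_i$ on $I_i$. The data
$$
n_{\ep,0}(x,z)=\sum_{i=1}^kU_i(x,0)\,\frac{e^{-(z-z_i)^2/\ep}}{\int_\R e^{-y^2/\ep}\,dy}
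$$
satisfy {\bf(A2)} with $V_0(z)=\min_i(z-z_i)^2$. Since $A(0)=d_1=\min\alpha$, we have $A\equiv d_1$. By \eqref{eq:conv1} and the continuity of $V$, there are $t_1>0$ and $\kappa\in(0,\ell^2)$ such that, for small $\ep$,
$$
n_\ep\le e^{-\kappa/\ep}\quad\text{whenever }t\le t_1\text{ and }\min_i|z-z_i|\ge\ell .
$$

Take smooth cutoffs $\chi_i$ supported in $I_i$ and equal to $1$ for $|z-z_i|\le\ell$. Set $U_i^\ep(x,\tau)=\int_I\chi_i(z)\,n_\ep(x,z,\ep\tau)\,dz$. By \eqref{eq:cutoff} with $t_\ep=0$, these bounded functions solve \eqref{eq:LV} for $\tau\le t_1/\ep$, up to source terms of size $O(e^{-\kappa/\ep})$. Their initial values differ from those of $U_i$ by $O(e^{-\kappa/\ep})$. Gronwall's inequality gives a constant $C_0$ such that
$$
\|U_i^\ep(\cdot,\tau)-U_i(\cdot,\tau)\|_\infty\le Ce^{C_0\tau-\kappa/\ep}\quad\text{for }\tau\le t_1/\ep .
$$

Fix $0<t<\min\{t_1,\kappa/C_0\}$, and apply \eqref{eq:conv2} to a function $f$ with $f(d_j)=\delta_{ij}$. We obtain $U_1(\cdot,t/\ep)\to\theta_{d_1}$ and $U_i(\cdot,t/\ep)\to0$ for $i\ge2$, uniformly as $\ep\to0$. Since $t/\ep$ runs through all large times, $J$ is exclusive.
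\end{proof}

\subsection{An example with a jump}\label{sec:jump}

Suppose that $V_0$ vanishes only at $z_0$, and that $z_0$ is a local but not a global minimum point of $\alpha$. Then $A$ must jump.

Indeed, $t_0=\sup\{t:A(t)=\alpha(z_0)\}$ is finite by Proposition \ref{prop:HJ}(ii). Suppose that $A(t_0)=\alpha(z_0)$. As $t\downarrow t_0$, the points of $Z(t)$ at which $\alpha=A(t)<\alpha(z_0)$ accumulate at some $z_1\in Z(t_0)$, with $z_1\ne z_0$ and $\alpha(z_1)=\alpha(z_0)$. By Lemma \ref{lem:null}(c), we have $\alpha\ge\alpha(z_0)$ along a null path of duration $t_0$ ending at $z_1$. All three terms of its action are then nonnegative, so the path is constant and equal to $z_0$. This is a contradiction. Hence $t_0>0$ and $A(t_0)<A(t_0-)$.

If such an $\alpha$ is close enough to a given constant, or satisfies $\min\alpha>d_*$, then Theorem \ref{thm:main} applies across the jump and for all later times.

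\appendix

\section{Well-posedness of the Constrained Hamilton-Jacobi Equation}\label{sec:A}

Let $H(d,t)$ be bounded on $\alpha(I)\times[0,\infty)$, measurable in $t$, and continuous in $d$ uniformly in $t$. Define $W$ by \eqref{eq:W}. We use the standard facts that minimizers exist, that $W$ is continuous, and that the dynamic programming principle holds. Part (a) of the next lemma, and its use in proving monotonicity, follow \cite{CalvezLam} and \cite[Appendix C]{LLP}.

\begin{lemma}\label{lem:null}
Suppose that $W\ge0$.
\begin{itemize}
\item[\rm(a)] Let $W(z,t)=0$ and let $\gamma$ be a minimizer for $(z,t)$. Then, for $\ell>0$,
\begin{equation}\label{eq:null}
\int_t^{t+\ell}H(\alpha(z),s)\,ds\ge0,\qquad
\int_{t-\ell}^tH(\alpha(\gamma(s)),s)\,ds\le0,\qquad
\int_{t-\ell}^t|\dot\gamma|\,ds\le C\ell,
\end{equation}
where $\ell\le t$ in the last two inequalities. This requires $W\ge0$ only at the times $t\pm\ell$.
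\item[\rm(b)] For a.e.\ $t$, the function $H(\cdot,t)$ vanishes on $K_W(t)$.
\item[\rm(c)] If $H$ is nondecreasing in $d$, then in {\rm(a)} we have $\alpha(z)=\min_{[0,t]}\alpha\circ\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extending $\gamma$ by the constant $z$ gives the first inequality. Next,
$$
\int_{t-\ell}^t\Big[\frac{|\dot\gamma|^2}4+H(\alpha(\gamma),s)\Big]ds=-W(\gamma(t-\ell),t-\ell)\le0 .
$$
This gives the second inequality, and also $\int_{t-\ell}^t|\dot\gamma|^2\le C\ell$. The third follows by the Cauchy-Schwarz inequality.

(b) By equicontinuity, a.e.\ $t$ is a Lebesgue point of $H(d,\cdot)$ for all $d\in\alpha(I)$ at once. At such a time, divide the first two inequalities of \eqref{eq:null} by $\ell$ and let $\ell\to0$.

(c) Stop $\gamma$ at a time at which $\alpha\circ\gamma$ is smallest. The stopped path would have negative action unless $\gamma$ is already constant from that time on.
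\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HJ}]
We apply Lemma \ref{lem:null} with $H(d,t)=\Lambda(d,A(t))$.

\medskip\noindent{\bf Step 1.} We first prove (ii) for an arbitrary solution. Apart from the limit as $t\to\infty$, the argument applies equally on a bounded time interval. By Lemma \ref{lem:null}(b) and \eqref{eq:Lambda}, $K(t)=\{A(t)\}$ for a.e.\ $t$. So we may take $A=\min K$, which is lower semicontinuous.

Suppose that $A(t_0)<A(t_1)$ for some $t_0<t_1$. Let $t_*$ be the last time in $[t_0,t_1]$ at which $A\le A(t_0)$. Then $t_*<t_1$, and $\Lambda(A(t_*),A(s))<0$ for $s\in(t_*,t_1)$. This contradicts the first inequality of \eqref{eq:null}. Hence $A$ is nonincreasing and, being lower semicontinuous, right-continuous.

For $z\in Z(t)$ and $t>0$, the second inequality of \eqref{eq:null} gives $\Lambda(\alpha(z),A(t-))\le0$. Thus $K(t)\subset[A(t),A(t-)]$. Finally, if $A(\infty)>\min\alpha$, a path resting at a minimum point of $\alpha$ has negative action for large $t$, which is impossible.

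\medskip\noindent{\bf Step 2.} For uniqueness, we adapt the integration by parts of \cite{CalvezLam}. Let $(V_1,A_1)$ and $(V_2,A_2)$ be two solutions, normalized as in Step 1. By restarting at the last time up to which they agree, it suffices to show that $A_1=A_2$ near $t=0$. Both functions start from $A_0=\min K(0)$. Put $G(t)=\int_0^t(A_1-A_2)\,ds$.

Let $\gamma$ be a path of duration $t$ with zero action for the first solution, such that $\alpha(\gamma(t))=A_1(t)$. Its action for the second solution is nonnegative. Subtracting the two actions gives
$$
0\le\int_0^t\psi\,(A_1-A_2)\,ds=\psi(t)G(t)-\int_{(0,t]}G\,d\psi,
$$
where
$$
\psi(s)=-\int_0^1\partial_e\Lambda\big(\alpha(\gamma(s)),(1-\sigma)A_1(s)+\sigma A_2(s)\big)\,d\sigma .
$$
By {\bf(A1)} and \eqref{eq:null}, the total variation of $\psi$ on $[0,t]$ is at most $C(t+2A_0-A_1(t)-A_2(t))$, which tends to $0$ with $t$. By \eqref{eq:Lambda},
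$$
\psi(t)\to-\partial_e\Lambda(A_0,A_0)=\partial_d\Lambda(A_0,A_0)>0\quad\text{as }t\to0 .
$$
Hence $G(t)\ge-\frac12\max_{[0,t]}|G|$ for all small $t$. Exchanging the two solutions, we obtain $|G(t)|\le\frac12\max_{[0,t]}|G|$ for all small $t$. Therefore $G=0$ near $t=0$.

\medskip\noindent{\bf Step 3.} For existence, fix $\ell>0$. We let $A_\ell$ be a constant $e_j\in\alpha(I)$ on each interval $[j\ell,(j+1)\ell)$. The constants are chosen successively so that the function $V_\ell$ given by \eqref{eq:action} has minimum zero at every time $j\ell$. This is possible by the intermediate value theorem: the minimum at time $(j+1)\ell$ is continuous in $e_j$, nonnegative for $e_j=\min\alpha$, and nonpositive for $e_j=\max\alpha$.

Apply \eqref{eq:null} to a zero $z$ of $V_\ell(\cdot,(j+1)\ell)$. The first inequality gives $e_{j+1}\le\alpha(z)$. The other two, with {\bf(A1)}, give $\alpha(z)\le e_j+C\ell$. Thus $e_{j+1}\le e_j+C\ell$, and the functions $A_\ell$ are bounded in $BV_{loc}$. Along a sequence $\ell\to0$, they converge in $L^1_{loc}$ to some $A$.

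Define $V$ from $A$ by \eqref{eq:action}. Then $|V_\ell(z,t)-V(z,t)|\le C\|A_\ell-A\|_{L^1(0,t)}$, so $V_\ell\to V$ locally uniformly. Since $V$ is continuous, $\min_IV(\cdot,t)=0$ for all $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} Z.~Artstein and A.~Vigodner, \emph{Singularly perturbed ordinary differential equations with dynamic limits}, Proc. Roy. Soc. Edinburgh Sect. A, 126 (1996), 541--569.

\bibitem{BMP} G.~Barles, S.~Mirrahimi and B.~Perthame, \emph{Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result}, Methods Appl. Anal., 16 (2009), 321--340.

\bibitem{CalvezLam} V.~Calvez and K.-Y.~Lam, \emph{Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation}, Calc. Var. Partial Differential Equations, 59 (2020), Paper No. 163.

\bibitem{CL} R.~S.~Cantrell and K.-Y.~Lam, \emph{On the evolution of slow dispersal in multispecies communities}, SIAM J. Math. Anal., 53 (2021), 4933--4964. Numbering as in arXiv:2008.08498.

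\bibitem{CH} N.~Champagnat and B.~Henry, \emph{A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources}, Ann. Appl. Probab., 29 (2019), 2175--2216.

\bibitem{CJ} N.~Champagnat and P.-E.~Jabin, \emph{The evolutionary limit for models of populations interacting competitively via several resources}, J. Differential Equations, 251 (2011), 176--195.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DJMP} O.~Diekmann, P.-E.~Jabin, S.~Mischler and B.~Perthame, \emph{The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach}, Theor. Popul. Biol., 67 (2005), 257--271.

\bibitem{DHMP} J.~Dockery, V.~Hutson, K.~Mischaikow and M.~Pernarowski, \emph{The evolution of slow dispersal rates: a reaction diffusion model}, J. Math. Biol., 37 (1998), 61--83.

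\bibitem{Freidlin} M.~Freidlin, \emph{Functional Integration and Partial Differential Equations}, Princeton University Press, 1985.

\bibitem{Hastings} A.~Hastings, \emph{Can spatial variation alone lead to selection for dispersal?}, Theor. Popul. Biol., 24 (1983), 244--251.

\bibitem{Huska} J.~H\'uska, \emph{Harnack inequality and exponential separation for oblique derivative problems on Lipschitz domains}, J. Differential Equations, 226 (2006), 541--557.

\bibitem{HMP} V.~Hutson, K.~Mischaikow and P.~Pol\'a\v{c}ik, \emph{The evolution of dispersal rates in a heterogeneous time-periodic environment}, J. Math. Biol., 43 (2001), 501--533.

\bibitem{LL17} K.-Y.~Lam and Y.~Lou, \emph{An integro-PDE model for evolution of random dispersal}, J. Funct. Anal., 272 (2017), 1755--1790.

\bibitem{LL24} K.-Y.~Lam and Y.~Lou, \emph{The principal Floquet bundle and the dynamics of fast diffusing communities}, Trans. Amer. Math. Soc., 377 (2024), 1--29.

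\bibitem{LLP} K.-Y.~Lam, Y.~Lou and B.~Perthame, \emph{A Hamilton-Jacobi approach to evolution of dispersal}, Comm. Partial Differential Equations, 48 (2023), 86--118. Numbering as in arXiv:2205.05534.

\bibitem{LLW} Y.~Li, Y.~Lou and Z.-C.~Wang, \emph{Qualitative properties of the principal Floquet bundle and their applications}, arXiv:2609.26385 (2026).

\bibitem{Mier} J.~Mierczy\'nski, \emph{Globally positive solutions of linear parabolic PDEs of second order with Robin boundary conditions}, J. Math. Anal. Appl., 209 (1997), 47--59.

\bibitem{MR} S.~Mirrahimi and J.-M.~Roquejoffre, \emph{A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach}, J. Differential Equations, 260 (2016), 4717--4738.

\bibitem{PB} B.~Perthame and G.~Barles, \emph{Dirac concentrations in Lotka-Volterra parabolic PDEs}, Indiana Univ. Math. J., 57 (2008), 3275--3301.

\bibitem{PS} B.~Perthame and P.~E.~Souganidis, \emph{Rare mutations limit of a steady state dispersal evolution model}, Math. Model. Nat. Phenom., 11 (2016), 154--166.

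\bibitem{Ruelle} D.~Ruelle, \emph{Analyticity properties of the characteristic exponents of random matrix products}, Adv. Math., 32 (1979), 68--80.

\end{thebibliography}

\end{document}
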